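\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[The Dirichlet Willmore flow near surfaces of revolution]{On the convergence of the Willmore flow with Dirichlet boundary conditions near surfaces of revolution}
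\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Schlierf, the clamped Willmore flow of a surface of revolution with $\int|A^0|^2\dd\mu\le8\pi$ exists globally and converges. We extend this to an open set of initial surfaces and boundary data without any symmetry. Near every surface of revolution of energy less than $\Lambda\pi$, where $\Lambda\approx7.498$ is explicit, the flow stays almost rotationally symmetric and converges. For symmetric boundary data, the limit is exactly symmetric. The constant $\Lambda$ is sharp. Below a second sharp threshold, which lies strictly between $7\pi$ and $\Lambda\pi$, the limit depends only on the boundary data and the convergence is exponential.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Sigma=[0,1]\times\Sp^1$. For an immersion $f\colon\Sigma\to\R^3$ with unit normal $\nu$, second fundamental form $A$, mean curvature $H=\frac12\operatorname{tr}A$ and trace-free part $A^0$, put
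\[
\W(f)=\int_\Sigma H^2\dd\mu,\qquad \W_0(f)=\int_\Sigma|A^0|^2\dd\mu .
\]
The \emph{Dirichlet data} $\bb(f)$ consist of $f|_{\partial\Sigma}$ and the outer unit conormal of $f$. By the Gauss--Bonnet theorem, $\W-\frac12\W_0$ depends only on $\bb(f)$. We study the Willmore flow
\begin{equation}\label{eq:flow}
\langle\partial_tf,\nu\rangle=-(\Delta H+|A^0|^2H),\qquad f(0)=f_0,\qquad \bb(f(t))=\bb(f_0),
\end{equation}
whose solutions are unique up to reparametrization, see Appendix~\ref{app:wp}. By a \emph{surface of revolution} we always mean
\[
f_u(x,\theta)=\bigl(u^{(1)}(x),\,u^{(2)}(x)\cos\theta,\,u^{(2)}(x)\sin\theta\bigr),
\]
where $u$ is a smooth immersed curve in the hyperbolic half-plane $\Hh^2$.

For closed surfaces, convergence below the energy $\W=8\pi$ was shown for spheres in \cite{KS} and for tori of revolution in \cite{DMSS}. The first result for \eqref{eq:flow} is due to Schlierf \cite[Theorem~1.1]{S1}: if $f_0=f_{u_0}$ and $\W_0(f_0)\le8\pi$, then the flow is global, consists of embedded surfaces of revolution, and converges smoothly, up to reparametrization, to an embedded Willmore surface of revolution. Eichmann \cite{E24} and Schlierf \cite{S2} independently extended global existence and convergence to the larger range
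\begin{equation}\label{eq:LY}
\W(f_{u_0})\le C^{\mathrm{rot}}_{\mathrm{LY}},
\end{equation}
where $C^{\mathrm{rot}}_{\mathrm{LY}}\le 8\pi$ is a Li--Yau constant of the boundary data. These theorems require exact rotational symmetry. They neither identify the limit nor give exponential convergence. Our main result addresses the symmetry.

Let $K(p)$ and $E(p)$ be the complete elliptic integrals of modulus $p$. Let $p_*$ be the solution of $K(p_*)=2E(p_*)$, so that $p_*^2\approx0.8261$, and set
\[
\Lambda=8\sqrt{2p_*^2-1}\;E(p_*)\approx7.498 .
\]

\begin{theorem}\label{thm:main}
Suppose that $\W_0(f_{u_0})<\Lambda\pi$, and let $\varepsilon>0$. There is a neighborhood $\U$ of $f_{u_0}$ in $C^\infty(\Sigma,\R^3)$ such that, for every $f_0\in\U$, the maximal solution $f$ of \eqref{eq:flow} has the following properties.
\begin{enumerate}[(a)]
\item It exists and is embedded for all $t\ge0$. Up to reparametrization, it converges smoothly to an embedded Willmore surface $f_\infty$.
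\item Up to reparametrization, each $f(t)$ is $\varepsilon$-close in $C^3$ to a surface of revolution.
\item If $f_0$ has the Dirichlet data of a surface of revolution, then $f_\infty$ is a surface of revolution.
\end{enumerate}
\end{theorem}

In (a) and (b), neither $f_0$ nor its boundary data need have any symmetry. Stability results for the Willmore flow typically concern data close to a local minimizer, cf.\ \cite{Simonett,CFS,DRSS}. Here $f_{u_0}$ need not be close to a critical point, and the limit of its flow may be degenerate or unstable.

At slightly lower energy we can identify the limit. Let $\Lambda_0\pi$ be the infimum of $\W_0$ over all Willmore surfaces of revolution whose second variation is not positive definite on clamped, rotationally symmetric normal variations.

\begin{theorem}\label{thm:unique}
One has $7<\Lambda_0<\Lambda$. If $\W_0(f_{u_0})<\Lambda_0\pi$, then the following holds.
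\begin{enumerate}[(a)]
\item Up to reparametrization, exactly one Willmore surface of revolution has the Dirichlet data of $f_{u_0}$ and satisfies $\W_0<\Lambda_0\pi$. It is the limit of the flow of $f_{u_0}$, and the unique minimizer of $\W$ among surfaces of revolution with these data.
\item In Theorem~\ref{thm:main}, $\U$ can be chosen such that $f_\infty$ depends only on $\bb(f_0)$ and the convergence is exponential in every $C^m$.
\end{enumerate}
\end{theorem}

Without an energy bound, the stationary problem can have several solutions, as shown by Eichmann \cite{E16} and Mandel \cite{Mandel}. One might hope that both theorems hold up to $8\pi$. This is false.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[(a)]
\item For every $\Lambda'>\Lambda$ there is a Willmore surface of revolution $F$ with $\W_0(F)<\Lambda'\pi$, and there are immersions $f_0^j\to F$ in $C^\infty$ with $\bb(f_0^j)=\bb(F)$, whose flows all pass through one fixed surface that is not rotationally symmetric.
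\item For every $\Lambda'>\Lambda_0$ there are two surfaces of revolution with the same Dirichlet data and with $\W_0<\Lambda'\pi$ whose flows converge to different limits.
\end{enumerate}
\end{theorem}

So $\Lambda$ and $\Lambda_0$ cannot be enlarged. What is shown to fail above $\Lambda\pi$ is Theorem~\ref{thm:main}(b). We do not decide whether (a) persists there. Nor do we quantify $\U$ or compute $\Lambda_0$ beyond the stated bounds. For symmetric flows and generic boundary data, the exponential rate holds in the whole range \eqref{eq:LY}.

\begin{proposition}\label{prop:generic}
For almost every choice of end points and end tangents of the profile curve, every convergent Willmore flow of surfaces of revolution converges exponentially in every $C^m$.
\end{proposition}

The heart of the proofs is a study of the second variation in each Fourier mode. The constant $\Lambda$ has a geometric origin. Between two consecutive umbilic circles, a Willmore surface of revolution is conformally one of Mori's minimal catenoids in $\Hh^3$; see \cite{Mori,BS,PT} for their stability and renormalized area. A M\"obius vector field that tilts the sphere at infinity induces a clamped, non-symmetric Jacobi field on this piece. The least energy of such a piece is $\Lambda\pi$, and we prove that no non-symmetric instability occurs earlier. For symmetry breaking in a related membrane problem, see \cite{PP}.

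Section~\ref{sec:prelim} collects facts on elastica and a-priori bounds, and Section~\ref{sec:second} treats the second variation. Global existence is proved in Section~\ref{sec:global} and convergence in Section~\ref{sec:conv}. The thresholds are discussed in Section~\ref{sec:opt}.

\section{Preliminaries}\label{sec:prelim}

Convergence, compactness and membership in a set of immersions are understood up to diffeomorphisms of $\Sigma$ that fix $\partial\Sigma$ pointwise. A solution defined for $t\in(-\infty,0]$ is called \emph{ancient}.

\subsection{Free elastica}

Let $s$ be the hyperbolic arc-length of $u$, let $\kappa$ be its signed hyperbolic curvature, and put $\E(u)=\int\kappa^2\dd s$. Then $\W_0(f_u)=\pi\E(u)$. Moreover, $f_u$ is a Willmore surface if and only if $u$ is a segment of a \emph{free elastica}, that is,
\begin{equation}\label{eq:elastica}
\kappa''=(1-q)\kappa,\qquad\text{where } q=\tfrac12\kappa^2,
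\end{equation}
see \cite[Sections 1 and 2]{S1}. Free elastica are analytic and defined on $\R$, and $C=\kappa'^2+q^2-\kappa^2\ge-1$ is constant along them. By \cite{LS}, up to sign and translation,
\[
\begin{array}{lll}
-1\le C<0: & \kappa=2r\dn(rs,p), & r=(2-p^2)^{-1/2},\quad 0\le p<1,\\[2pt]
C=0: & \kappa=0\ \text{ or }\ \kappa=2/\cosh s, &\\[2pt]
C>0\ (\text{\emph{wave-like}}): & \kappa=2pr\cn(rs,p), & r=(2p^2-1)^{-1/2},\quad \frac1{\sqrt2}<p<1 .
\end{array}
\]
For $C\ne0$, the number $P=2K(p)/r$ is a period of $\kappa^2$. For $C=0$, put $P=\infty$. We call a segment \emph{short} if its length is less than $P$.

\begin{lemma}\label{lem:short}
One has $\Lambda<8$, and every segment of a free elastica with $\E<\Lambda$ is short.
\end{lemma}

\begin{proof}
For $C<0$, the energy of a period is $8E(p)/\sqrt{2-p^2}>8$, see \cite[Appendix A]{S1}. For $C>0$, it is
\begin{equation}\label{eq:e}
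e(p)=8r\bigl(E-(1-p^2)K\bigr),\qquad\text{and}\qquad \frac{\mathrm{d}e}{\mathrm{d}(p^2)}=4r^3(K-2E),
\end{equation}
because $E-(1-p^2)K$ has derivative $K/2$ with respect to $p^2$. The function $K-2E$ has positive derivative. Further, $e\to\infty$ as $p\searrow1/\sqrt2$ and $e\to8$ as $p\nearrow1$. Hence $\min e=e(p_*)=\Lambda<8$.
\end{proof}

Where $\kappa\ne0$, we write $v=\kappa'/\kappa$. Then
\begin{equation}\label{eq:v}
v'+v^2=1-q,\qquad v'=-\frac{C}{\kappa^2}-\frac{\kappa^2}4,\qquad v''=2v(v^2-1).
\end{equation}

We also use the hyperboloid model $\Hh^2\subset\R^{2,1}$, with Lorentz product $x\cdot y$. A unit speed curve $\gamma$ has a frame with
\[
\gamma'=T,\qquad T'=\gamma+\kappa N,\qquad N'=-\kappa T .
\]
By \eqref{eq:elastica}, along a free elastica the vector
\[
Z=\kappa\gamma-\kappa'T+qN
\]
is constant, and $Z\cdot Z=C$. It represents the Killing field of Langer and Singer \cite{LS}. The equation in part (b) below also appears in \cite{Mandel}.

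\begin{lemma}\label{lem:y}
Let $Y\in\R^{2,1}$ and $y=Y\cdot\gamma$.
\begin{enumerate}[(a)]
\item If $Y$ is timelike, then $y$ has no zeros and $(y'/y)'\ge-\kappa^2/4$.
\item If $\gamma$ is wave-like, then the solutions of $\rho''=2C\kappa^{-2}\rho$ on an interval without zeros of $\kappa$ are the functions $y/\kappa$ with $Y\in Z^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=Y\cdot N$, so that $y''=y+\kappa n$. In (a), we have $y^2-y'^2>n^2$, and hence $(y'/y)'\ge n^2/y^2+\kappa n/y\ge-\kappa^2/4$. In (b), the relation $\kappa y-\kappa'y'+qn=0$ gives $y''=2vy'-y$. By \eqref{eq:v}, this is the stated equation for $y/\kappa$. These solutions form a two-dimensional space, since $\gamma$ is not a geodesic.
\end{proof}

\subsection{A-priori bounds for symmetric flows}

\begin{definition}\label{def:K}
Let $\E(u_0)<8$ and let $f$ be the flow of $f_{u_0}$. Consider the surfaces $f(t)$ for $t\ge1$. Add all time slices of all ancient flows of surfaces of revolution that have data $\bb(f_{u_0})$, satisfy $\W_0\le\W_0(f_{u_0})$, and have precompact trajectory in $C^\infty$. Parametrize all profile curves with constant hyperbolic speed. We denote the $C^\infty$-closure of this set by $\K(u_0)$.
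\end{definition}

\begin{lemma}\label{lem:K}
The set $\K(u_0)$ is compact and consists of embedded surfaces of revolution with $\W_0\le\W_0(f_{u_0})$.
\end{lemma}

\begin{proof}
Curves with $\E\le8$ are embedded by \cite[Theorem 1.3]{S1}. In particular, the end points of $u_0$ differ, so the hyperbolic lengths of our curves are bounded below. By \cite[Corollary 2.7]{S1}, curves with fixed end points and $\E\le\E(u_0)<8$ have uniformly bounded length. So they lie in a fixed compact subset of $\Hh^2$.

Now consider a flow of such curves, parametrized to have normal velocity, and put $I_m=\int(u^{(2)})^4|(\nabla_t^\perp)^mu|^2\dd s$, with hyperbolic norms and derivatives. Step 1 of the proof of \cite[Theorem 3.14]{S1} shows that $\frac{\mathrm{d}}{\mathrm{d}t}I_m+I_m\le c_m$, and that a bound for $I_m$ gives a bound for $\|\partial_s^{4m-2}\kappa\|_{L^2}$. The constants depend only on $m$, the energy bound, the compact set and the lower length bound. On an ancient precompact trajectory, $I_m$ is bounded, so Gronwall's inequality gives $I_m\le c_m$. Thus all these trajectories are uniformly bounded in $C^\infty$. The surfaces $f(t)$, $t\ge1$, form a precompact set because $f$ converges.
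\end{proof}

\section{The second variation}\label{sec:second}

Let $u$ be a segment of a free elastica, parametrized by arc-length on a compact interval $I$. Consider a clamped variation of $f_u$ with normal speed $u^{(2)}\varphi$. We show in Appendix~\ref{app:second} that the second variation of $\W_0$ is
\begin{equation}\label{eq:hess}
\int_{\Sp^1}\int_I\varphi_{ss}^2+2\varphi_{s\theta}^2+\varphi_{\theta\theta}^2+(2-5q)\varphi_s^2-(2+q)\varphi_\theta^2+V\varphi^2\dd s\dd\theta,
\end{equation}
where $V=3\kappa'^2+1+3q-2q^2$. Its $k$-th Fourier mode is
\[
Q_k(\varphi)=\int_I\varphi''^2+(2+2k^2-5q)\varphi'^2+\bigl(V+k^4-k^2(2+q)\bigr)\varphi^2\dd s,\qquad\varphi\in W_0^{2,2}(I).
\]
We denote the associated fourth-order operator by $L_k$, and write $Q_k>0$ if $Q_k$ is positive definite. For $\varphi=\kappa\psi$ supported in $\{\kappa\neq0\}$, Appendix~\ref{app:second} also gives
\begin{equation}\label{eq:factor}
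Q_k(\varphi)=\int_I(A_k\psi)(A_k\psi+2C\psi)\frac{\dd s}{\kappa^2},\qquad A_k=\kappa^2\bigl(-\partial_s^2+k^2-q\bigr).
\end{equation}
By \eqref{eq:v},
\begin{equation}\label{eq:S}
A_k+2C=\kappa^2(S+k^2),\qquad\text{where } S=-\partial_s^2+2v^2-2 .
\end{equation}

\subsection{Elastica with $C\le0$}

\begin{lemma}\label{lem:orbit}
On a short segment with $C\le0$, one has $Q_0>0$ and $Q_1>0$.
\end{lemma}

\begin{proof}
For $\kappa\equiv0$, all coefficients of $Q_k$ are non-negative. For $C=0$ and $\kappa\not\equiv0$, the claim follows from \eqref{eq:factor} and uniqueness for the initial value problem for $A_k\psi=0$.

Let $C=-c^2<0$ with $c\in(0,1]$. Extend $\psi$ by zero to an interval of length $P$. With periodic or antiperiodic boundary conditions, $A_k$ is self-adjoint in $L^2(\kappa^{-2}\dd s)$, and $\psi$ lies in its domain. Expanding $\psi$ in eigenfunctions with eigenvalues $\mu_j$ gives
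\begin{equation}\label{eq:expand}
Q_k(\varphi)=\sum_j\mu_j(\mu_j-2c^2)\psi_j^2 .
\end{equation}
By \eqref{eq:S} and the min-max principle, the number of $\mu_j\le2c^2$ equals the number of non-positive eigenvalues of $S+k^2$ with the same boundary conditions.

We use two facts on Hill's equation \cite[Chapters 2 and 3]{Eastham}. The periodic eigenfunctions with exactly two zeros per period belong to the second and third periodic eigenvalues. The third antiperiodic eigenvalue is strictly larger than the third periodic one.

From \eqref{eq:v} we get $Sv=0$, $S\kappa=-\kappa-2c^2/\kappa$ and $S(1/\kappa)=-1/\kappa-\kappa/2$. Hence $\kappa/2-c/\kappa$ is an eigenfunction of $S$ with eigenvalue $c-1$. If $c<1$, then this function and $v$ have exactly two zeros per period, since $\min\kappa^2\cdot\max\kappa^2=4c^2$. So the second and third periodic eigenvalues of $S$ are $c-1$ and $0$. This also holds for $c=1$, where $S=-\partial_s^2-2$ and $P=\sqrt2\pi$.

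For $k=1$, take periodic conditions. Then $S+1$ has at most one non-positive eigenvalue, and $A_1\kappa=0$. So $\mu_1=0$ and $\mu_2>2c^2$. By \eqref{eq:expand}, $Q_1(\varphi)>0$ unless $\psi$ is a multiple of $\kappa$. In that case the boundary conditions give $\psi=0$.

For $k=0$, take antiperiodic conditions. Then $S$ has at most two non-positive eigenvalues, so $\mu_3>2c^2$. The functions $\cn(rs,p)$ and $\sn(rs,p)$ are antiperiodic eigenfunctions of $-\partial_s^2-q$ with eigenvalues $-r^2$ and $-r^2(1-p^2)$. Hence $\mu_1,\mu_2<0$, and all coefficients in \eqref{eq:expand} are positive.
\end{proof}

\subsection{Non-symmetric variations}

\begin{lemma}\label{lem:wave1}
On a short wave-like segment, one has $Q_1>0$.
\end{lemma}

\begin{proof}
Put $\chi=\kappa^2(\varphi/\kappa^2)'=\varphi'-2v\varphi$. Then $A_1\psi=-\kappa\chi'$. For $\varphi$ supported in $\{\kappa\ne0\}$, \eqref{eq:factor} therefore gives
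\begin{equation}\label{eq:Q1}
Q_1(\varphi)=\int\chi'^2+\frac{2C}{\kappa^2}\chi^2\dd s,\qquad\text{so that}\qquad L_1\varphi=\kappa^{-2}(\kappa^2\chi''-2C\chi)'.
\end{equation}
Suppose the claim fails. The lowest clamped eigenvalue of $L_1$ depends continuously on the interval and is positive on small intervals. So there are $[a,b]\subseteq I$ and a solution $\varphi\not\equiv0$ of $L_1\varphi=0$ with $\varphi=\varphi'=0$ at $a$ and $b$. It suffices to show $\chi\equiv0$. Indeed, $\varphi$ is then a multiple of $\kappa^2$. This forces $\kappa(a)=\kappa(b)=0$, which contradicts $b-a<P$.

If $\kappa$ has no zero in $(a,b)$, then approximation and Fatou's lemma give $0=Q_1(\varphi)\ge\int_a^b2C\kappa^{-2}\chi^2\dd s$. So $\chi\equiv0$.

Otherwise $\kappa$ has exactly one zero in $(a,b)$ and none at $a$ or $b$. The function $\varphi$ is analytic, so all functions below are meromorphic near $[a,b]$. Identities between them thus continue across the zero of $\kappa$. Write $[h]=h(b)-h(a)$ and $\E_{ab}=\int_a^b\kappa^2\dd s$.

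By \eqref{eq:Q1}, $\kappa^2\chi''=2C(\chi-\beta)$ for a constant $\beta$. Together with \eqref{eq:v}, this shows that
\[
\frac{2C\varphi}{\kappa^2}-\chi'+2\beta v+\frac\beta2\int_a^s\kappa^2
\]
is constant. Therefore
\begin{equation}\label{eq:first}
[\chi']=2\beta[v]+\tfrac12\beta\,\E_{ab}.
\end{equation}
Since $Z$ is spacelike, we can choose a timelike $Y\in Z^\perp$. Put $y=Y\cdot\gamma$ and $\rho=y/\kappa$. By Lemma~\ref{lem:y}, $\chi-\beta=\rho z$ with a smooth function $z$, and the Wronskian $\omega=\rho^2z'$ is constant. At $a$ and $b$ we have $\chi=0$, and hence
\[
z=-\frac\beta\rho,\qquad \chi'=-\beta\Bigl(\frac{y'}y-v\Bigr)+\frac\omega\rho .
\]
It follows that $\beta[\chi']=\beta^2[v]-\beta^2[y'/y]-\omega[z]$. Comparing with \eqref{eq:first}, we obtain
\begin{equation}\label{eq:key}
\beta^2\Bigl([v]+\Bigl[\frac{y'}y\Bigr]+\frac12\E_{ab}\Bigr)+\omega^2\int_a^b\frac{\kappa^2}{y^2}\dd s=0 .
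\end{equation}
The function $v$ is $P$-periodic, and by \eqref{eq:v} it decreases between consecutive zeros of $\kappa$. The points $b-P<a$ lie between the same two zeros, so $[v]>0$. Moreover, $[y'/y]\ge-\frac14\E_{ab}$ by Lemma~\ref{lem:y}(a). Thus \eqref{eq:key} gives $\beta=\omega=0$. Then $z\equiv0$ and $\chi\equiv0$.
\end{proof}

\begin{proposition}\label{prop:transversal}
If $\E(u)<\Lambda$, then the form \eqref{eq:hess} is coercive on the space of those $\varphi\in W^{2,2}_0(I\times\Sp^1)$ that have mean zero on every circle $\{s\}\times\Sp^1$. If $\E(u)<\min\{\Lambda_0,\Lambda\}$, it is coercive on all of $W_0^{2,2}(I\times\Sp^1)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:short}, \ref{lem:orbit} and \ref{lem:wave1}, $Q_1>0$. Since $\int q\le4$ and $\|\varphi\|_\infty^2\le\|\varphi\|_2\|\varphi'\|_2$, we have $\int q\varphi^2\le2\|\varphi'\|_2^2+2\|\varphi\|_2^2$. So for $k\ge2$,
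\[
Q_k(\varphi)-Q_1(\varphi)=(k^2-1)\int_I2\varphi'^2+(k^2-1-q)\varphi^2\dd s\ge0 .
\]
If $\E(u)<\Lambda_0$, then $Q_0>0$ by the definition of $\Lambda_0$. Hence \eqref{eq:hess} is positive definite on the respective space. Coercivity follows from G\aa rding's inequality and Rellich's theorem.
\end{proof}

\subsection{Symmetric variations}

Let $\gamma$ be wave-like and put $M=N+\kappa\gamma$. Then $M'=\kappa'\gamma$ and $Z\cdot M=-q$.

\begin{lemma}\label{lem:square}
If there is $Y\in Z^\perp$ such that $g=Y\cdot M$ has no zero in $I$, then $Q_0>0$.
\end{lemma}

\begin{proof}
With $y=Y\cdot\gamma$, we have $g'=\kappa'y$. The relation $Y\cdot Z=0$ reads $\kappa'y'-\kappa''y=qg$. So $\mu=y/g$ satisfies $(\mu/\kappa')'=q/\kappa'^2-\mu^2$. Put
\[
B\varphi=\varphi''+(3q-1)\varphi,\qquad w=\kappa'\varphi'-\kappa''\varphi .
\]
Since $B\kappa'=0$, we have $w'=\kappa'B\varphi$. Where $\kappa'\ne0$, it follows that
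\[
(B\varphi-\mu w)^2=(B\varphi)^2+\frac{qw^2}{\kappa'^2}-\Bigl(\frac{\mu w^2}{\kappa'}\Bigr)'
=(B\varphi)^2+q\varphi'^2+(3q-5q^2)\varphi^2-R',
\]
where
\[
R=\frac{\mu w^2+q\kappa''\varphi^2}{\kappa'}=\mu\kappa'\varphi'^2-2\mu\kappa''\varphi\varphi'+\frac{\kappa''y'}{g}\varphi^2 .
\]
The last expression has smooth coefficients, so $\int_IR'\dd s=0$. Integrating by parts and using $q''=\kappa'^2+2q-2q^2$, we get $Q_0(\varphi)=\int_I(B\varphi-\mu w)^2\dd s$. If this vanishes, then $\varphi$ solves a regular second-order equation with zero initial data, so $\varphi=0$.
\end{proof}

Denote the orthogonal projection onto the Lorentz plane $Z^\perp$ by a superscript $\perp$. Normalize $\det(\gamma,T,N)=1$ and orient $Z^\perp$ by $\det(Z,\cdot,\cdot)$. The vector $\gamma^\perp$ is timelike. The vector $M^\perp$ is non-zero, since $M\parallel Z$ would force $\kappa'=\kappa''=0$ at some point. We have
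\begin{equation}\label{eq:turn}
\det(Z,\gamma,\gamma')=q,\qquad\det(Z,M,M')=-\kappa'^2,\qquad M^\perp\cdot M^\perp=1-\kappa^2-\frac{q^2}C .
\end{equation}
So the line $\R\gamma^\perp$ turns strictly in the positive sense, and the line $\ell=\R M^\perp$ turns strictly in the negative sense. The line $\ell$ is timelike exactly where
\[
\kappa^2>\kappa_1^2:=2\sqrt{C^2+C}-2C .
\]
Let $e_1(p)$ be the energy of the part of one period on which $\kappa^2>\kappa_1^2$.

\begin{proposition}\label{prop:seven}
One has $\Lambda_0\ge\inf_pe_1(p)>7$.
\end{proposition}

\begin{proof}
The second inequality is proved in Appendix~\ref{app:int}. For the first, consider a segment $I=[a,b]$ on which $Q_0$ is not positive definite. If it is not short, then $\E\ge\Lambda\ge e_1(p_*)$. If it is short, then it is wave-like by Lemma~\ref{lem:orbit}.

Since $\kappa(s+P)=-\kappa(s)$, there is a Lorentz transformation $\Phi$ that maps $(\gamma,T,N)(s)$ to $(\gamma,T,-N)(s+P)$ for all $s$. It satisfies $\Phi Z=-Z$, $\det\Phi=-1$ and $\ell(s+P)=\Phi\ell(s)$. Thus $\Phi$ acts on $Z^\perp$ as a boost. By \eqref{eq:turn}, this boost shifts the arc of timelike lines in the positive sense.

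Suppose that $\kappa^2(s_0)>\kappa_1^2$ for some $s_0\in[b-P,a]$. On $[s_0,s_0+P]\supseteq I$, the line $\ell$ is null exactly twice. So it leaves the timelike arc at the negative end, crosses the spacelike arc once, re-enters at the positive end, and stops at $\Phi\ell(s_0)$. It omits the timelike lines strictly between $\ell(s_0)$ and $\Phi\ell(s_0)$. Choose $Y\in Z^\perp\setminus\{0\}$ orthogonal to such a line. Then Lemma~\ref{lem:square} gives $Q_0>0$, a contradiction. Hence $\kappa^2\le\kappa_1^2$ on $[b-P,a]$, and the energy on $I$ is at least $e_1(p)$.
\end{proof}

\section{Global existence and subconvergence}\label{sec:global}

\subsection{Decay of the asymmetry}

We measure the failure of rotational symmetry by
\[
J(f)=\int_\Sigma\bigl\langle(1,0,0)\times f,\nu\bigr\rangle^2\dd\mu ,
\]
which does not depend on the parametrization. Let $f=F+w\nu_F$ be a small normal graph over a surface of revolution $F$. Then $(1,0,0)\times f=\partial_\theta f-w_\theta\nu_F$, and so
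\begin{equation}\label{eq:J}
J(f)=\int_\Sigma a\,w_\theta^2\dd\mu_F .
\end{equation}
Here $a>0$ is a smooth function of $(x,w,Dw)$ that equals $1$ for $w\equiv0$. In particular, $J(f)=0$ if and only if $f$ is a surface of revolution.

\begin{lemma}\label{lem:decay}
Let $F$ be a Willmore surface of revolution with $\W_0(F)<\Lambda\pi$. There are $\lambda>0$ and an open $C^\infty$-neighborhood $\mathcal N_F$ of $F$ such that every flow with the Dirichlet data of a surface of revolution satisfies
\[
\frac{\mathrm{d}}{\mathrm{d}t}J(f(t))\le-\lambda J(f(t))\qquad\text{whenever it is smooth and } f(t)\in\mathcal N_F .
\]
\end{lemma}

\begin{proof}
As in Appendix~\ref{app:wp}, write the flow as a graph $\partial_tw=\G_{\bb'}(w)$ over the surface of revolution $F_{\bb'}$, where $\bb'$ are its data. The operator $\G_{\bb'}$ commutes with rotations. So $z=w_\theta$ solves $\partial_tz=D\G_{\bb'}(w)z$. Moreover, $z$ is clamped and has mean zero on each circle. By \eqref{eq:J},
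\[
\frac{\mathrm{d}}{\mathrm{d}t}J=\int_\Sigma2az\,D\G_{\bb'}(w)z+z^2\,\partial_ta\dd\mu_{F_{\bb'}} .
\]
After two integrations by parts, the right-hand side is a quadratic form in $(z,Dz,D^2z)$. Its coefficients depend continuously on $(\bb',w)\in C^\infty$. At $(\bb(F),0)$, it is the negative of the second variation of $\W_0$ at $F$. By Proposition~\ref{prop:transversal}, it is at most $-c\|z\|^2_{W^{2,2}}$ for all $(\bb',w)$ in a neighborhood of this point.
\end{proof}

\subsection{Trapping near a compact set}

For a $C^\infty$-compact set $\K$ of immersions, put
\[
d(f,\K)=\inf\bigl\{\|f\circ\Psi-F\|_{C^4}:F\in\K,\ \Psi\in\operatorname{Diff}(\Sigma),\ \Psi|_{\partial\Sigma}=\mathrm{id}\bigr\}.
\]
A $C^4$-bound for $f\circ\Psi$ gives one for $\Psi$. Hence $d(\cdot,\K)$ is continuous under smooth convergence of immersions, and it vanishes only on $\K$. The next argument is the usual one for the upper semicontinuity of attractors, cf.\ \cite{Hale}.

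\begin{lemma}\label{lem:trap}
Let $f$ be a global flow with data $\bb$. Let $\K$ be a compact set of immersions with data $\bb$ that contains $f(t)$ for $t\ge1$. Assume that, for some $\varepsilon_0>0$, every ancient flow $h$ with
\begin{equation}\label{eq:ancient}
\bb(h(t))=\bb,\qquad\W_0(h(t))\le\W_0(f(0)),\qquad d(h(t),\K)\le\varepsilon_0\qquad\text{for all }t\le0
\end{equation}
satisfies $h(0)\in\K$. Let $f_0^j\to f(0)$ smoothly. Then, for large $j$, the flow $f^j$ of $f_0^j$ is global and $\{f^j(t):t\ge1\}$ is precompact. Moreover, $\sup_{t\ge1}d(f^j(t),\K)\to0$.
\end{lemma}

\begin{proof}
Cover $\K$ by finitely many of the neighborhoods from Lemma~\ref{lem:local}. This gives $\varepsilon_1,t_1>0$ with the following property. If $j$ is large and $d(f^j(t),\K)\le\varepsilon_1$, then $f^j$ exists on $[t,t+t_1]$ as a graph, with $C^m$-bounds on $[t+t_1/2,t+t_1]$ that are independent of $j$ and $t$. It therefore suffices to show, for each $\varepsilon<\min\{\varepsilon_0,\varepsilon_1\}$ and large $j$, that $d(f^j(t),\K)<\varepsilon$ for all $t\geq1$ in the interval of existence.

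By Lemma~\ref{lem:local}, $f^j\to f$ smoothly on compact subsets of $(0,\infty)$. If the claim fails, then along a subsequence there is a first time $T_j\ge1$ with $d(f^j(T_j),\K)=\varepsilon$, and $T_j\to\infty$. By the uniform bounds, a subsequence of $f^j(T_j+\cdot)$ converges locally smoothly to an ancient flow $h$. It satisfies \eqref{eq:ancient} and $d(h(0),\K)=\varepsilon$, a contradiction.
\end{proof}

The same smoothing estimates give two facts that we use to check the hypothesis.
\begin{enumerate}[(I)]
\item Let $F_j$ be Willmore immersions with $\bb(F_j)\to\bb$ smoothly and $d(F_j,\K)\to0$. Then a subsequence converges smoothly to a Willmore surface in $\K$, because the $F_j$ are stationary flows.
\item For small $\varepsilon_0$, a flow satisfying \eqref{eq:ancient} has precompact trajectory. All its limit points as $t\to-\infty$ are Willmore surfaces, because $\frac{\mathrm{d}}{\mathrm{d}t}\W_0(h(t))$ is integrable and has bounded derivative.
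\end{enumerate}

\begin{proposition}\label{prop:global}
If $\E(u_0)<\Lambda$, then Lemma~\ref{lem:trap} applies to the flow of $f_{u_0}$ with $\K=\K(u_0)$.
\end{proposition}

\begin{proof}
For small $\varepsilon_0$, every Willmore immersion with data $\bb$ and $d(\cdot,\K)\le\varepsilon_0$ is a surface of revolution. Indeed, by (I) it lies in $\mathcal N_F$ for some Willmore surface $F\in\K$, and Lemma~\ref{lem:decay} gives $0\le-\lambda J$.

Let $h$ satisfy \eqref{eq:ancient}. By (II), its limit points as $t\to-\infty$ form a compact set of Willmore surfaces of revolution with $\W_0<\Lambda\pi$. Finitely many neighborhoods $\mathcal N_F$ cover this set, and their union contains $h(t)$ for all $t\le t_0$, for some $t_0$. So there is $\lambda>0$ with
\[
J(h(t))\le e^{-\lambda(t-t')}J(h(t'))\qquad\text{for } t'\le t\le t_0 .
\]
Since $J(h(t'))$ is bounded, letting $t'\to-\infty$ gives $J(h(t))=0$ for $t\le t_0$. By uniqueness, $h$ is a flow of surfaces of revolution for all $t\le0$. Thus $h(0)\in\K(u_0)$ by Definition~\ref{def:K}.
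\end{proof}

\section{Convergence}\label{sec:conv}

\subsection{The \L ojasiewicz--Simon argument}

The following lemma is an instance of Simon's method \cite{Simon}. For the Willmore flow of closed surfaces, see \cite{CFS}.

\begin{lemma}\label{lem:LS}
A global flow $f$ for which $\{f(t):t\ge1\}$ is precompact converges smoothly to a Willmore surface $F$. The convergence is exponential in every $C^m$ if the second variation at $F$ has no kernel. For flows of surfaces of revolution, it suffices that $Q_0$ has no kernel.
\end{lemma}

\begin{proof}
As in (II), $f(t_n)\to F$ for some $t_n\to\infty$ and a Willmore surface $F$. On $X=W^{4,2}\cap W^{2,2}_0(\Sigma)\subset C^2$, the functional $\mathcal F(w)=\W_0(F+w\nu_F)-\W_0(F)$ is analytic near $0$. Its $L^2$-gradient is affine in $(D^3w,D^4w)$ and polynomial in $D^2w$, with coefficients analytic in $(w,Dw)$. So it is an analytic map $X\to L^2$ near $0$. Its derivative at $0$ is a self-adjoint elliptic operator with Dirichlet conditions, hence Fredholm of index zero. Under these hypotheses, \cite[Corollary 3.11]{Chill} gives $\vartheta\in(0,\frac12]$ with
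\[
|\mathcal F(w)|^{1-\vartheta}\le c\,\|\nabla\mathcal F(w)\|_{L^2}\qquad\text{for small } w\in X.
\]
If the derivative has no kernel, the inverse function theorem gives this with $\vartheta=\frac12$.

Write $f(t)$ as a graph $w(t)$ over $F$, starting at $t_n$, for as long as $\|w\|_{C^4}$ stays below a small fixed number. During this time all $C^m$-norms of $w$ are bounded, $\mathcal F(w)\ge0$, and $-\frac{\mathrm{d}}{\mathrm{d}t}\mathcal F(w)$ is comparable to both $\|\nabla\mathcal F(w)\|_{L^2}^2$ and $\|\partial_tw\|_{L^2}^2$. Hence
\[
\int_t^{t'}\|\partial_tw\|_{L^2}\le c\,\mathcal F(w(t))^\vartheta .
\]
By interpolation, for large $n$ the $C^4$-bound is never reached, and $w(t)\to0$ smoothly. If $\vartheta=\frac12$, then $\mathcal F(w(t))$ decays exponentially. So does $\|w(t)\|_{L^2}$ and, by interpolation, every $C^m$-norm. In the symmetric case, restrict $X$ to functions independent of $\theta$.
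\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove the assertions for large $j$ along an arbitrary sequence $f_0^j\to f_{u_0}$. By Proposition~\ref{prop:global} and Lemma~\ref{lem:LS}, $f^j$ is global and converges to a Willmore surface $f_\infty^j$.

For $t\ge1$, the surfaces $f^j(t)$ are uniformly close to $\K(u_0)$. For $t\in[0,1]$, they are uniformly $C^3$-close to the flow of $f_{u_0}$, by Lemma~\ref{lem:local}. Both comparison sets are $C^3$-compact sets of embedded surfaces of revolution. This proves (a) and (b).

By (I), for large $j$ we have $f^j_\infty\in\mathcal N_F$ for some Willmore surface $F\in\K(u_0)$. If the data are symmetric, Lemma~\ref{lem:decay} gives $J(f_\infty^j)=0$. This is (c).
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The bounds on $\Lambda_0$ are Propositions \ref{prop:seven} and \ref{prop:strict}, whose proofs do not involve the flow.

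\textbf{Step 1: Continuity of the limit.} Let $f$ be the flow of $f_{u_0}$ and $F$ its limit. By Proposition~\ref{prop:transversal}, the second variation at $F$ is coercive. So $F$ is a strict local minimizer for its Dirichlet data. Also, $D\G_{\bb(F)}(0)$ is an isomorphism from the clamped functions in $C^{4,\alpha}$ onto $C^{0,\alpha}$. Hence $\G_{\bb'}$ is injective on a fixed ball for all $\bb'$ near $\bb(F)$. That is,
\begin{equation}\label{eq:locuniq}
\text{Willmore surfaces near $F$ are determined by their Dirichlet data.}
\end{equation}

Let $\K=\{f(t):t\ge1\}\cup\{F\}$. Its only Willmore surface is $F$. By (I), (II) and \eqref{eq:locuniq}, a flow $h$ as in \eqref{eq:ancient} tends to $F$ as $t\to-\infty$, if $\varepsilon_0$ is small. Then $\W_0(h(t))\le\W_0(F)$, and strict minimality gives $h\equiv F$. So Lemma~\ref{lem:trap} applies. Together with (I), it shows that $f_0^j\to f_{u_0}$ implies $f_\infty^j\to F$ smoothly. In particular, the second variation at $f^j_\infty$ is coercive for large $j$. Now (b) follows from \eqref{eq:locuniq} and Lemma~\ref{lem:LS}.

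Let $\X$ be the space of smooth immersed curves with $\E<\Lambda_0$, with the $C^\infty$-topology. For $u\in\X$, let $\Pi(u)$ be the limit of the flow of $f_u$. We have shown that $\Pi$ is continuous. Consider two continuous paths $u_\lambda,\tilde u_\lambda$ in $\X$ that have the same Dirichlet data for each $\lambda$. By \eqref{eq:locuniq},
\begin{equation}\label{eq:clopen}
\{\lambda:\Pi(u_\lambda)=\Pi(\tilde u_\lambda)\}\quad\text{is open and closed.}
\end{equation}
In particular, $\Pi$ is constant along paths with fixed data.

\textbf{Step 2: Connecting two curves.} Let $u_0,u_1\in\X$ have the same data. We claim that $\Pi(u_0)=\Pi(u_1)$. Using a cut-off function, we can make each curve geodesic near its final point. The change is small in $W^{2,2}$, so it is realized by a linear path in $\X$ with fixed data. Now prolong both curves by the same geodesic ray. By \eqref{eq:clopen}, it suffices to connect two prolongations by a long geodesic segment through a path in $\X$ with fixed data.

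The existence of such a path is invariant under isometries of $\Hh^2$. So we may assume that the ray is contained in $\{x^{(1)}=0\}$ and points upwards. For a unit speed curve, write $u'=u^{(2)}(\cos\alpha,\sin\alpha)$. Then $\kappa=\alpha'+\cos\alpha$. With $\eta=\alpha'-\cos\alpha$, we get
\begin{equation}\label{eq:eta}
\kappa^2=\eta^2+4(\sin\alpha)' .
\end{equation}
The two infinitely prolonged curves give compactly supported functions $\eta_0,\eta_1$ on $[0,\infty)$. For $\lambda\in[0,1]$, let $u_\lambda$ be the curve with the same initial point and angle that satisfies $\eta_\lambda=(1-\lambda)\eta_0+\lambda\eta_1$. Put $\E_1=\max\{\E(u_0),\E(u_1)\}$. By \eqref{eq:eta} and convexity, $\int\eta_\lambda^2\le\E_1-4+4\sin\alpha(0)$. Hence, for all $s$,
\[
0\le\E(u_\lambda|_{[0,s]})\le\E_1-4+4\sin\alpha_\lambda(s)\le\E_1 .
\]
In particular, $\sin\alpha_\lambda\ge1-\E_1/4>-1$.

Outside the supports of $\eta_0$ and $\eta_1$, we have $(\sin\alpha_\lambda)'=1-\sin^2\alpha_\lambda$, and $u_\lambda^{(2)}\cos\alpha_\lambda$ is constant. So there $u_\lambda$ is a catenary or a vertical line, and $\sin\alpha_\lambda\to1$ uniformly in $\lambda$. Above a fixed height, $u_\lambda$ is therefore a graph $x^{(1)}=\xi_\lambda(x^{(2)})$. It satisfies $(x^{(2)}\partial_{x^{(2)}})^i\xi_\lambda=O(\log x^{(2)})$ for $i\le2$, uniformly in $\lambda$, and $\xi_0=\xi_1=0$.

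Let $\zeta$ be smooth with $\zeta=1$ on $[0,\frac14]$ and $\zeta=0$ on $[\frac12,\infty)$. Multiply $\xi_\lambda$ by $\zeta(x^{(2)}/R)$ and stop the curve at height $R$. After scaling by $1/R$, the modified part tends to a vertical segment in $C^2$ as $R\to\infty$, uniformly in $\lambda$. So for large $R$, all modified curves have energy less than $\Lambda_0$. They form the required path, and the claim follows.

Willmore surfaces are stationary, so the claim gives the uniqueness in (a). The minimizing property follows because the flow strictly decreases the energy of every non-stationary surface.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
A segment of a free elastica is determined by its initial point and tangent, by $(\kappa(0),\kappa'(0))$, and by its length $L$. Sending it to its Dirichlet data defines a smooth map between six-dimensional manifolds. By Sard's theorem and Lemma~\ref{lem:LS}, it suffices to show that this map is singular whenever $Q_0$ has a kernel.

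Varying $(\kappa(0),\kappa'(0))$ produces a variation field $\varphi N+\psi T$ with $L_0\varphi=0$, $\psi'=\kappa\varphi$ and $\varphi(0)=\varphi'(0)=\psi(0)=0$. A non-trivial variation has $\varphi\not\equiv0$. By counting dimensions, every solution of $L_0\varphi=0$ with $\varphi(0)=\varphi'(0)=0$ arises in this way. Suppose that also $\varphi(L)=\varphi'(L)=0$, and vary the length by $\delta L=-\psi(L)$. Then the end point is fixed to first order. So is the end tangent, which turns by $\varphi'+\kappa\psi+\kappa\,\delta L=0$.
\end{proof}

\section{Optimality discussion}\label{sec:opt}

In this section, wave-like elastica are parametrized such that $\kappa(0)=\kappa(P)=0$.

\subsection{The two thresholds differ}

\begin{proposition}\label{prop:strict}
One has $\Lambda_0<\Lambda$.
\end{proposition}

\begin{proof}
On a wave-like elastica, consider
\[
\varphi_1(s)=T(P/2)\cdot T(s),\qquad\varphi_2(s)=2\kappa''(s)+\kappa'(s)\int_{P/2}^s(\kappa^2-2).
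\]
Both functions are even about $P/2$. The first is the normal component of a Killing field, so $L_0\varphi_1=0$. By \eqref{eq:v}, $S(\varphi_2/\kappa)=0$. So $L_0\varphi_2=0$ by \eqref{eq:factor} and \eqref{eq:S}.

We have $T(0)\parallel Z$ and $T(P/2)\in Z^\perp$, so $\varphi_1(0)=0$. The vector $T(P/2)$ is orthogonal to $\gamma^\perp(P/2)$, which by \eqref{eq:turn} is not parallel to $\gamma^\perp(0)$. Hence $\varphi_1'(0)=T(P/2)\cdot\gamma(0)\ne0$. The function $2\kappa''+\kappa'\int_0^s(\kappa^2-2)$ is odd and has derivative zero at $0$. Therefore
\[
\varphi_2=-\tfrac12\tau(p)\kappa'+O(s^3),\qquad\text{where } \tau(p)=e(p)-2P=4r(2E-K).
\]
The function $\tau$ has a simple zero at $p_*$. Since $\varphi_2(P/2)\ne0$, the orders of vanishing at $0$ show that $\varphi_1$ and $\varphi_2$ are linearly independent for $p=p_*$, hence for $p$ near $p_*$.

The Wronskian of $\varphi_1$ and $\varphi_2$ at $s=\sigma$ thus has the form $b_1\tau(p)+b_2\sigma^3$, with smooth functions $b_i(p,\sigma)$ and $b_1(p_*,0)\ne0$. By the implicit function theorem, it vanishes for some $p=p_*+O(\sigma^3)$. For this $p$, a non-trivial combination of $\varphi_1$ and $\varphi_2$ lies in the kernel of $Q_0$ on $[\sigma,P-\sigma]$. Since $e'(p_*)=0$ by \eqref{eq:e}, the energy of this segment is
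\[
e(p)-2\int_0^\sigma\kappa^2\dd s=\Lambda-\tfrac23C\sigma^3+o(\sigma^3).
\]
This is less than $\Lambda$ for small $\sigma>0$.
\end{proof}

\subsection{Construction of the examples}

We use the following observation. Suppose $Q_k(\varphi)\le0$ for some $\varphi\ne0$ on $I$. Then $Q_k$ takes negative values on every strictly larger interval. Otherwise the extension of $\varphi$ by zero would minimize $Q_k$ there. It would then solve $L_k\varphi=0$ and vanish on an open set, which is impossible. For the same reason, the clamped eigenvalues of $L_k$ decrease strictly as the interval grows.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume $\Lambda'<8$.

(a) Take the wave-like elastica with modulus $p_*$. The function $\kappa^2$ is clamped on $[0,P]$, and $L_1\kappa^2=0$ by \eqref{eq:Q1}. So $Q_1$ takes negative values on $[-\sigma,P+\sigma]$ for every $\sigma>0$. Let $F$ be the corresponding surface. Choose $\sigma$ so small that $\W_0(F)<\Lambda'\pi$. Then $F$ is embedded. By the monotonicity of the eigenvalues, we may also assume that \eqref{eq:hess} has no kernel.

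Then $w=0$ is a hyperbolic equilibrium of the graph equation over $F$, considered in $L^8$ with domain $W^{4,8}\cap W_0^{2,8}$. Its linearization has an unstable eigenfunction of the form $w_1(s)\cos\theta$. By the unstable manifold theorem \cite[Section 9.1]{Lunardi}, every small element of the unstable space is the spectral projection of $w(0)$ for some ancient solution $w$ that tends to $0$ as $t\to-\infty$. Apply this to a small non-zero multiple of $w_1\cos\theta$. The projection commutes with rotations, so $w(0)$ depends on $\theta$. Hence $F+w(0)\nu_F$ is not rotationally symmetric. By Lemma~\ref{lem:local}, $f_0^j=F+w(-j)\nu_F$ tends to $F$ smoothly. Its flow passes through $F+w(0)\nu_F$ at time $j$.

(b) By the definition of $\Lambda_0$ and the observation above, there is a segment $u$ of a free elastica with $\E(u)<\Lambda'$ on which $Q_0$ takes negative values. So some curve $\tilde u$ with the same data has $\E(\tilde u)<\E(u)$. The flow of $f_u$ is constant, while the flow of $f_{\tilde u}$ converges to a surface of lower energy.
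\end{proof}

\appendix

\section{An estimate for an elliptic integral}\label{app:int}

We prove $\inf e_1>7$. Put $n=\frac12(1+\sqrt{1+C}-\sqrt C)\in(\frac12,1)$ and $\kappa_0^2=\max\kappa^2$. Then
\[
\kappa_0^2=\frac{4n^2}{2n-1},\qquad\kappa_1^2=4n(1-n),\qquad4\kappa'^2=(\kappa_0^2-\kappa^2)(\kappa^2+\kappa_0^2-4).
\]
In $e_1=2\int_{\kappa_1}^{\kappa_0}\kappa^2|\kappa'|^{-1}\dd\kappa$, substitute $\kappa^2=(1-t^2)\kappa_0^2+t^2\kappa_1^2$. With $\sigma=\sqrt{n/(2n-1)}>1$ and $g=(1-n)t^2/(1-nt^2)\in[0,1]$, concavity of the square root gives
\[
e_1=8n\int_0^1\sqrt{(1-g)\sigma^2+g}\dd t\ge\frac{8\sigma^2}{2\sigma^2-1}\bigl((1-\Gamma)\sigma+\Gamma\bigr)
\]
for every
\[
\Gamma\ge\int_0^1g\dd t=\frac13-\sum_{j\ge1}\frac{2n^j}{(2j+1)(2j+3)} .
\]
If $n\ge\frac58$, the first three terms of the series show that $\Gamma=0.22$ is admissible. Then
\[
(2\sigma^2-1)(e_1-7)\ge6.24\sigma^3-12.24\sigma^2+7\ge7-4.08\bigl(\tfrac{17}{13}\bigr)^2>0.02 .
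\]
If $n<\frac58$, then $\sigma>\frac32$, and the same three terms show that $\Gamma=\frac14$ is admissible. Then
\[
(2\sigma^2-1)(e_1-7)\ge6\sigma^3-12\sigma^2+7\ge\tfrac14 .
\]
Both cubics grow faster than $2\sigma^2-1$, so $\inf e_1>7$.

\section{On the local theory of the clamped Willmore flow}\label{app:wp}

Let $F$ be a smooth immersion. For Dirichlet data $\bb'$ that are $C^\infty$-close to $\bb(F)$, we correct the first-order Taylor polynomial of $F$ at $\partial\Sigma$, using a cut-off function of $x$. This gives immersions $F_{\bb'}$ with data $\bb'$ that depend continuously on $\bb'$, with $F_{\bb(F)}=F$. If $F$ and $\bb'$ are rotationally symmetric, so is $F_{\bb'}$.

An immersion with data $\bb'$ that is $C^4$-close to $F$ is a reparametrization of a unique small graph $F_{\bb'}+w\nu_{F_{\bb'}}$, with $w=0$ and $Dw=0$ on $\partial\Sigma$. This follows by local nearest point projection onto a slight extension of $F_{\bb'}$. Equation \eqref{eq:flow} becomes
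\[
\partial_tw=\G_{\bb'}(w)=-\tfrac12g^{ij}g^{kl}\partial^4_{ijkl}w+b(\cdot,w,Dw,D^2w,D^3w),
\]
where $g$ is the metric of the graph and $b$ is smooth. This is a scalar quasilinear parabolic equation with homogeneous Dirichlet conditions. Solutions are understood in $W^{1,8}_tL^8_x\cap L^8_tW^{4,8}_x$. The trace space consists of the clamped functions in $W^{7/2,8}(\Sigma)\subset C^{3,1/4}(\Sigma)$, so no further compatibility conditions arise.

We use the standard local theory in the following form. It follows from maximal regularity \cite{DHP}, the quasilinear existence theorem \cite[Theorem 5.1.1]{PS}, and Schauder estimates \cite{Solonnikov}.

\begin{lemma}\label{lem:local}
There are $t_1,\delta>0$ and a neighborhood $\mathcal B$ of $\bb(F)$ with the following properties. For $\bb'\in\mathcal B$ and clamped $w_0$ with $\|w_0\|_{W^{7/2,8}}<\delta$, there is a unique solution on $[0,t_1]$. For $0<t'<t_1$ and $m\in\mathbb N$, it is bounded in $C^m([t',t_1]\times\Sigma)$, uniformly in $w_0$ and for $\bb'$ in compact subsets of $\mathcal B$. It depends continuously on $(\bb',w_0)$ in $C([0,t_1],C^3)$ and in $C^m([t',t_1]\times\Sigma)$.
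\end{lemma}

By uniqueness, rotational symmetry is preserved. For positive times, the tangential velocity is smooth and vanishes on $\partial\Sigma$. So it can be removed by a reparametrization, which gives the formulation used in \cite{S1}.

\section{The formula for the second variation}\label{app:second}

We use the classical fact that Willmore surfaces of revolution are locally minimal in a space form, together with Weiner's computation \cite{Weiner} at minimal surfaces.

The complement of the axis in $\R^3$ is conformal to $\Hh^2\times\Sp^1$, and $\W_0$ is conformally invariant. In the product metric, $f_u$ becomes $\gamma\times\Sp^1$. It has principal curvatures $\kappa$ and $0$, and the normal speed of the variation becomes $\varphi$.

Suppose first that $\varphi$ is supported where $\kappa>0$. The case $\kappa<0$ follows by reversing $N$. Put $\Omega(x)=-Z\cdot x$ and multiply the product metric by $\Omega^{-2}$. The map $(x,\theta)\mapsto(x,\cos\theta,\sin\theta)/\Omega(x)$ is then isometric into the section $\{Z\cdot X=-1\}$ of the light cone in $\R^{4,1}$, which has constant curvature $-C$. Along $\gamma$ we have $\Omega=\kappa$ and $\partial_N\Omega=-q$. So the new principal curvatures are $\kappa^2-q=q$ and $-q$, and the surface is minimal.

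Its metric is $\kappa^{-2}(\mathrm{d}s^2+\mathrm{d}\theta^2)$, the normal speed is $\psi=\varphi/\kappa$, and the Jacobi operator of the area is
\[
\mathcal J=\kappa^2(\partial_s^2+\partial_\theta^2+q)-2C .
\]
By the Gauss equation and the Gauss--Bonnet theorem, $\W_0$ differs from $2\int(H^2-C)\dd\mu$ by a constant. The variation of $H$ is $\frac12\mathcal J\psi$, and the second variation of the area is $-\int\psi\mathcal J\psi\dd\mu$. So the second variation of $\W_0$ is $\int\mathcal J\psi\,(\mathcal J\psi+2C\psi)\dd\mu$. This gives \eqref{eq:factor}.

By \eqref{eq:v}, in terms of $\varphi$ this integral equals
\[
\iint(\mathcal D\varphi)^2-\frac{2C}{\kappa^2}\varphi\,\mathcal D\varphi\dd s\dd\theta,\qquad\mathcal D\varphi=\varphi_{ss}+\varphi_{\theta\theta}-2v\varphi_s+(1-2v')\varphi .
\]
Integrate by parts and use $2C/\kappa^2=v^2-v'-1$. The second-order terms are those in \eqref{eq:hess}. The coefficients of $\varphi_s^2$, $\varphi_\theta^2$ and $\varphi^2$ are
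\[
5(v'+v^2)-3,\qquad v'+v^2-3,\qquad2+7v^2+v'-10v^2v'-2v'^2-8v^4 .
\]
Since $v'=1-q-v^2$, these equal $2-5q$, $-(2+q)$ and $V$.

Finally, for any clamped $\varphi$, the second variation is the quadratic form of the linearized Euler--Lagrange operator. This is a formally self-adjoint differential operator whose coefficients depend continuously on $(\kappa,\kappa')$. We have determined them for $\kappa\ne0$, so \eqref{eq:hess} holds in general.

\end{document}
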